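\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A non-K\"ahler Calabi--Yau fourfold from an elliptic bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee and Sano that non-K\"ahler Calabi--Yau fourfolds exist. The example is the resolved quotient of an elliptic bundle by an involution.
\end{abstract}

\maketitle

\section{Introduction}

Following \cite{Le}, we call a compact complex manifold $M$ a \emph{Calabi--Yau manifold} if it is simply-connected, its canonical bundle is trivial, and $H^i(M,\OO_M)$ vanishes for $0<i<\dim M$. In dimension two these conditions force $M$ to be K\"ahler (\cite{Si}). In dimension three they do not, as the examples of Clemens and Friedman (\cite{Fr}) and of Hashimoto and Sano (\cite{HaSa}) show.

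The case of dimension four was settled by Lee (\cite{Le}) and, independently, by Sano (\cite{Sa}); see \cite{Le2} for a recent survey. This note gives a new proof of their result:

\begin{theorem}\label{main}
Non-K\"ahler Calabi--Yau manifolds exist in dimension four.
\end{theorem}

Both earlier proofs glue two projective fourfolds into a normal crossing variety and apply the smoothing theorem of Kawamata and Namikawa (\cite{KaNa}) in a form that needs no K\"ahler hypothesis. A K\"ahler metric is then excluded by specializing line bundles to the singular fiber. For this step Lee uses an infinite group of automorphisms of Beauville's threefold, and Sano uses iterated quadratic transformations of rational elliptic surfaces. Sano also obtains arbitrarily large second Betti numbers, which we do not pursue.

Our example is written down directly, with no deformation theory. We take a Calabi--Yau hypersurface $Y\subset\PP^1\times\PP^1\times\PP^2$ that is symmetric in the first two factors. A point of $Y$ determines two lines in $\C^2$, and the linear isomorphisms $\varphi$ from the first line to the second, taken modulo powers of $2$, form an elliptic curve. These curves make up a bundle $P\to Y$ with the involution $\varphi\mapsto\varphi^{-1}$. The example is the quotient of $P$, resolved by one blow-up. The nontriviality of the bundle rules out a K\"ahler metric, while the involution kills $\pi_1$ and $H^1(\OO)$.

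The two ingredients are well known. With a product in place of $P$, the quotient is the construction of Borcea and Voisin (\cite{Bo, Vo}), extended to higher dimensions by Cynk and Hulek (\cite{CyHu}); Lee builds his two components from similar quotients. Elliptic bundles as a source of non-K\"ahler manifolds, together with the homological obstruction that we use, go back to Calabi and Eckmann and to Blanchard (\cite{CaEc, Bl}). Over Calabi--Yau bases they were studied by Goldstein and Prokushkin (\cite{GoPr}).

There is also earlier work that combines twisting with quotients. Finite quotients of torus bundles over $K3$ surfaces appear in \cite{BeTsYa, GiSp}, and Borcea--Voisin threefolds twisted by fibering the $K3$ surface over the torus appear in \cite{CvLiSc}. The closest in method is the paper of Cesarino, Sferruzza and Tomassini (\cite{CeSfTo}), who resolve quotients of complex parallelizable manifolds. Their Lemmas 4.2 and 4.3 correspond to our Lemma \ref{quot}(1) and to the Stokes argument in Section \ref{sec4}. The fourfolds they obtain have fundamental group $\Z^2$. What we add is a choice of bundle and involution for which all the conditions of Theorem \ref{main} hold.

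In Section \ref{sec2} we review the resolved quotient and choose the threefold $Y$. Section \ref{sec3} is devoted to the bundle $P$ and its involution. In Section \ref{sec4} we prove Theorem \ref{main} and then record some further properties of the example.

\section{A quotient construction and a Calabi--Yau threefold}
\label{sec2}

We use the following standard fact. If $b:\wt P\to P$ is the blow-up of a connected complex manifold along a closed submanifold, then
\begin{equation}\label{blow}
b_*:\pi_1(\wt P)\to\pi_1(P)
\quad\text{and}\quad
b^*:H^i(P,\OO_P)\to H^i(\wt P,\OO_{\wt P})
\end{equation}
are isomorphisms. The next lemma is the usual Kummer construction. We include the proof to make clear that it needs no K\"ahler metric.

\begin{lemma}\label{quot}
Let $P$ be a connected compact complex manifold with trivial canonical bundle. Let $\tau$ be a holomorphic involution of $P$ whose fixed locus $F$ is non-empty and of pure codimension two. Let $b:\wt P\to P$ be the blow-up along $F$, and let $q:\wt P\to M$ be the quotient by the lift of $\tau$. Then:
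\begin{enumerate}
\item $M$ is a connected compact complex manifold with trivial canonical bundle.
\item $H^i(M,\OO_M)\simeq H^i(P,\OO_P)^\tau$ for all $i$.
\item $q_*:\pi_1(\wt P)\to\pi_1(M)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near a point of $F$, choose coordinates in which
$$\tau(u_1,\dots,u_n)=(-u_1,-u_2,u_3,\dots,u_n).$$
In the chart $(u_1,u_2/u_1,u_3,\dots,u_n)$ of $\wt P$, the lift of $\tau$ changes the sign of the first coordinate only. Hence $(u_1^2,u_2/u_1,u_3,\dots,u_n)$ is a chart of $M$. The other chart is symmetric, so $M$ is smooth.

Let $\Omega$ be a nowhere vanishing holomorphic $n$-form on $P$. The function $\tau^*\Omega/\Omega$ is constant, and on $F$ it equals $\det d\tau=1$. So $\Omega$ descends to the complement of the branch divisor of $q$. Since
$$d(u_1^2)\wedge d(u_2/u_1)=2\,du_1\wedge du_2,$$
it extends across that divisor with neither zeros nor poles.

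(2) The map $q$ is finite, and $\OO_M$ is the invariant direct summand of $q_*\OO_{\wt P}$. Thus $H^i(M,\OO_M)=H^i(\wt P,\OO_{\wt P})^\tau$, and \eqref{blow} applies.

(3) Take a base point $x$ on the exceptional divisor. The branch divisor has real codimension two, so every loop at $q(x)$ is homotopic to one that meets this divisor only at its end points. Such a loop lifts to a path in $\wt P$. Both ends of the path lie in $q^{-1}(q(x))=\{x\}$, so it is a loop.
\end{proof}

We now choose the threefold. Write the points of $W=\PP^1\times\PP^1\times\PP^2$ as $(\ell_1,\ell_2,z)$, where $\ell_1,\ell_2$ are lines through the origin of $\C^2$. Consider the forms of tridegree $(2,2,3)$ that are symmetric in the first two factors. They have no common zero, because they include all products $f(x_1)f(x_2)g(z)$ with $f$ a binary quadratic form and $g$ a ternary cubic form. Let $Y\subset W$ be the zero locus of a general such form. By Bertini's theorem, $Y$ is a smooth threefold and
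$$S=Y\cap\{\ell_1=\ell_2\}$$
is a smooth surface of bidegree $(4,3)$ in $\PP^1\times\PP^2$.

The canonical bundle of $Y$ is trivial by adjunction. By the Lefschetz hyperplane theorem, $Y$ is connected and simply-connected,
\begin{equation}\label{van}
H^1(Y,\OO_Y)=H^2(Y,\OO_Y)=0,
\end{equation}
and $H^2(W,\R)\to H^2(Y,\R)$ is injective. In particular, the line bundle
$$L=\OO_W(1,-1,0)|_Y$$
has $c_1(L)\neq0$ in $H^2(Y,\R)$. Its fiber at $(\ell_1,\ell_2,z)$ is $\operatorname{Hom}(\ell_1,\ell_2)$.

\section{Construction of an elliptic bundle $P$ with an involution}
\label{sec3}

Let $L^\times$ be the complement of the zero section in $L$, that is,
$$L^\times=\{(\ell_1,\ell_2,z,\varphi)\mid (\ell_1,\ell_2,z)\in Y,\ \ \varphi:\ell_1\to\ell_2\text{ a linear isomorphism}\}.$$
The group $2^\Z$ acts on $L^\times$ by scaling $\varphi$. Put
$$P=L^\times/2^\Z,\qquad E=\C^*/2^\Z.$$
Then $E$ is an elliptic curve, and the projection $p:P\to Y$ is a holomorphic principal $E$-bundle. So $P$ is a connected compact complex fourfold. We write $E_y=p^{-1}(y)$.

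Since $Y$ is symmetric and $(2\varphi)^{-1}=2^{-1}\varphi^{-1}$, the formula
$$\tau(\ell_1,\ell_2,z,\varphi)=(\ell_2,\ell_1,z,\varphi^{-1})$$
defines a holomorphic involution of $P$. Over $S$ the two lines coincide, and $\varphi$ is multiplication by a scalar $t$. Hence
\begin{equation}\label{overS}
p^{-1}(S)=S\times E,\qquad \tau(s,t)=(s,t^{-1}).
\end{equation}

\begin{proposition}\label{prop}
The pair $(P,\tau)$ has the following properties.
\begin{enumerate}
\item The canonical bundle of $P$ is trivial.
\item The fixed locus $F$ of $\tau$ consists of four disjoint copies of $S$.
\item $H^i(P,\OO_P)^\tau=0$ for $i=1,2$.
\item If $v$ is a smooth real volume form on $Y$, then the $6$-form $p^*v$ is exact.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The action of $E$ trivializes the vertical tangent bundle, so $K_P\simeq p^*K_Y\simeq\OO_P$.

(2) A fixed point must lie over $S$. By \eqref{overS}, $F=S\times\{\pm1,\pm\sqrt2\}$.

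(3) The transition maps of $P$ are translations on each fiber, and translations act trivially on $H^j(E,\OO_E)$. Therefore $R^jp_*\OO_P\simeq\OO_Y\otimes H^j(E,\OO_E)$. By \eqref{van}, the Leray spectral sequence gives $H^2(P,\OO_P)=0$ and shows that the restriction map
$$H^1(P,\OO_P)\longrightarrow H^0(Y,R^1p_*\OO_P)\simeq H^1(E_y,\OO_{E_y})$$
is injective for every $y\in Y$. Take $y\in S$. By \eqref{overS}, $\tau$ preserves $E_y$ and acts by $-1$ on $H^1(E_y,\OO_{E_y})=\C\cdot d\bar t/\bar t$. So it acts by $-1$ on $H^1(P,\OO_P)$.

(4) For any Hermitian norm on $L$, the vector $\varphi/\|\varphi\|$ is unchanged when $\varphi$ is doubled. It thus defines a nowhere vanishing smooth section of $p^*L$, and so $p^*c_1(L)=0$. Since $c_1(L)\ne0$, Poincar\'e duality gives a class $\gamma\in H^4(Y,\R)$ with $[v]=c_1(L)\cup\gamma$. Hence $p^*[v]=0$.
\end{proof}

\section{The example}
\label{sec4}

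By Proposition \ref{prop}(1) and (2), Lemma \ref{quot} applies to $(P,\tau)$. We obtain a compact complex fourfold $M$ with trivial canonical bundle, and maps
$$M\xleftarrow{\ q\ }\wt P\xrightarrow{\ b\ }P\xrightarrow{\ p\ }Y.$$
The following statement proves Theorem \ref{main}.

\begin{theorem}\label{example}
The fourfold $M$ is Calabi--Yau and carries no K\"ahler metric.
\end{theorem}

\begin{proof}
Lemma \ref{quot}(2) and Proposition \ref{prop}(3) give $H^1(M,\OO_M)=H^2(M,\OO_M)=0$. By Serre duality, $H^3(M,\OO_M)\simeq H^1(M,\OO_M)^*=0$.

\medskip

Next we compute the fundamental group. Fix $s\in S$. As $Y$ is simply-connected, $\pi_1(E_s)\to\pi_1(P)$ is surjective. The smooth curve $E_s$ is not contained in $F$, so $b$ maps its strict transform $\wt E\subset\wt P$ isomorphically onto it. By \eqref{blow} and Lemma \ref{quot}(3), both maps in
$$\pi_1(\wt E)\longrightarrow\pi_1(\wt P)\longrightarrow\pi_1(M)$$
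are surjective. On the other hand, by \eqref{overS}, the map $q|_{\wt E}$ factors through $E/(t\sim t^{-1})\simeq\PP^1$. So the composite is trivial, and $\pi_1(M)=1$.

\medskip

Finally, suppose that $\omega$ is a K\"ahler form on $M$, and let $v$ be a positive volume form on $Y$. The map $b$ is an isomorphism over $Y\setminus S$, and for $y\notin S$ the map $q$ embeds $E_y$ as a complex curve in $M$. Integration along the fibers gives
\begin{equation}\label{pos}
\int_{\wt P}q^*\omega\wedge b^*p^*v=\int_{y\in Y\setminus S}\Big(\int_{q(E_y)}\omega\Big)\,v>0.
\end{equation}
But $q^*\omega$ is closed, and $b^*p^*v$ is exact by Proposition \ref{prop}(4). The left-hand side is therefore zero by Stokes' theorem, which is a contradiction.
\end{proof}

We close with three remarks, none of which is needed for Theorem \ref{main}.

\begin{remark}
The topological Euler number of $M$ is $288$. Indeed, $\chi(P)=0$ and the exceptional divisor $D$ of $b$ is a $\PP^1$-bundle over $F$, so
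$$2\chi(M)=\chi(\wt P)+\chi(D)=3\chi(F)=12\chi(S).$$
If $a$ and $h$ denote the hyperplane classes of $\PP^1$ and $\PP^2$, adjunction gives $\chi(S)=(12ah+3h^2)(4a+3h)=48$. For comparison, the Euler number computed in \cite{Le} is $108$.
\end{remark}

\begin{remark}
The fourfold $M$ is not even bimeromorphic to a compact K\"ahler manifold, and in particular it is not Moishezon. Suppose that $(M',\omega)$ were such a manifold. Resolving the meromorphic map $P\dashrightarrow M'$ gives a compact manifold $P'$ with generically finite holomorphic maps $b':P'\to P$ and $q':P'\to M'$. The form $(q')^*\omega\wedge(b')^*p^*v$ is exact, yet it is positive on the dense open set where $b'$ and $q'$ are local isomorphisms. As in \eqref{pos}, this is impossible.
\end{remark}

\begin{remark}
The same construction gives a non-K\"ahler Calabi--Yau $n$-fold for every $n\ge4$. One takes $Y\subset\PP^1\times\PP^1\times\PP^{n-2}$ symmetric of tridegree $(2,2,n-1)$. Then $H^i(Y,\OO_Y)=0$ for $0<i<n-1$, so the proof of Proposition \ref{prop}(3) gives $H^i(P,\OO_P)^\tau=0$ in the same range, and Serre duality on $M$ covers $i=n-1$. In the other steps only the dimensions and degrees change.
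\end{remark}

\begin{thebibliography}{99}

\bibitem{BeTsYa} M. Becker, L.-S. Tseng and S.-T. Yau, \emph{New heterotic non-K\"ahler geometries}, arXiv:0807.0827.

\bibitem{Bl} A. Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. (3) 73 (1956), 157--202.

\bibitem{Bo} C. Borcea, \emph{$K3$ surfaces with involution and mirror pairs of Calabi--Yau manifolds}, in: Mirror Symmetry II, Amer. Math. Soc., 1997, 717--743.

\bibitem{CaEc} E. Calabi and B. Eckmann, \emph{A class of compact, complex manifolds which are not algebraic}, Ann. of Math. (2) 58 (1953), 494--500.

\bibitem{CeSfTo} N. Cesarino, T. Sferruzza and A. Tomassini, \emph{$\partial\overline\partial$-resolutions of finite quotients of balanced non-K\"ahler Calabi--Yau manifolds}, arXiv:2612.47248.

\bibitem{CvLiSc} M. Cveti\v{c}, T. Liu and M. B. Schulz, \emph{Twisting $K3\times T^2$ orbifolds}, arXiv:hep-th/0701204.

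\bibitem{CyHu} S. Cynk and K. Hulek, \emph{Higher-dimensional modular Calabi--Yau manifolds}, Canad. Math. Bull. 50 (2007), 486--503.

\bibitem{Fr} R. Friedman, \emph{On threefolds with trivial canonical bundle}, in: Complex Geometry and Lie Theory, Proc. Sympos. Pure Math. 53, Amer. Math. Soc., 1991, 103--134.

\bibitem{GiSp} F. Giusti and C. Spotti, \emph{A K\"ummer construction for Chern--Ricci flat balanced manifolds}, arXiv:2309.12909.

\bibitem{GoPr} E. Goldstein and S. Prokushkin, \emph{Geometric model for complex non-K\"ahler manifolds with $SU(3)$ structure}, Comm. Math. Phys. 251 (2004), 65--78.

\bibitem{HaSa} K. Hashimoto and T. Sano, \emph{Examples of non-K\"ahler Calabi--Yau $3$-folds with arbitrarily large $b_2$}, Geom. Topol. 27 (2023), 131--152.

\bibitem{KaNa} Y. Kawamata and Y. Namikawa, \emph{Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi--Yau varieties}, Invent. Math. 118 (1994), 395--409.

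\bibitem{Le} N.-H. Lee, \emph{An example of non-K\"ahler Calabi--Yau fourfold}, arXiv:2102.12656.

\bibitem{Le2} N.-H. Lee, \emph{Updates on Calabi--Yau manifolds from pairs of non-compact Calabi--Yau manifolds}, arXiv:2608.07694.

\bibitem{Sa} T. Sano, \emph{Examples of non-K\"ahler Calabi--Yau manifolds with arbitrarily large $b_2$}, arXiv:2102.13437.

\bibitem{Si} Y.-T. Siu, \emph{Every $K3$ surface is K\"ahler}, Invent. Math. 73 (1983), 139--150.

\bibitem{Vo} C. Voisin, \emph{Miroirs et involutions sur les surfaces $K3$}, Ast\'erisque 218 (1993), 273--323.

\end{thebibliography}

\end{document}
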